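# Almost periodic forcing without almost periodic response: a solution of Haraux's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1977 Haraux asked whether every precompact solution of $u'+Au\ni f(t)$, with $A$ maximal monotone and $f$ almost periodic, is asymptotically almost periodic. He proved this in dimension at most two and for periodic $f$. We show that both results are optimal. We construct a smooth, globally Lipschitz, monotone vector field on $\mathbb R^3$ and a smooth almost periodic forcing for which all solutions are bounded for $t\ge0$ and almost every solution fails to be even asymptotically almost automorphic. We also show that every nonperiodic trigonometric polynomial is the forcing of a finite-dimensional counterexample.

## 1. Introduction

A central question about forced evolution equations is whether bounded solutions inherit the almost periodicity of the forcing. For finite-dimensional linear systems with constant or periodic coefficients they do, by the Bohr–Neugebauer theorem. Minh, N'Guérékata and Siegmund [MNS] studied periodic equations
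$$u'=L(t)u+\epsilon H(t,u)+f(t)$$
in Banach spaces. Under a nonresonance condition on the monodromy operator, and for small $\epsilon$, they obtained a locally unique solution that is almost periodic, or almost automorphic, whenever $f$ is.

When resonance and large nonlinearities are allowed, the classical structural hypothesis is monotonicity. One considers
$$u'+Au\ni f(t),\tag{1}$$
where $A$ is maximal monotone on a real Hilbert space $\mathcal H$ [B]. The distance between two solutions is then nonincreasing. The basic question is the following [H3, Problem 1.1].

**Problem (Haraux, 1977).** Let $f$ be almost periodic, and let $u$ be a solution of (1) on $[0,\infty)$ with precompact range. Must $u$ be asymptotically almost periodic?

### Previous results

The answer is known to be positive in these cases:

* the equation is autonomous (Dafermos and Slemrod [DS]), or more generally $f$ is periodic (Haraux [H1]);
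* $\dim\mathcal H\le2$ (Haraux [H2]);
* $A$ is linear or a subdifferential (see [H3]).

Ishii [I] proved that a precompact solution forces the existence of *some* almost periodic solution. Convergence to an almost periodic solution holds under strict contraction hypotheses; see [KK] for a recent result.

A positive answer in all finite dimensions was claimed in [HM], but Haraux found an error in the proof. He lists the problem as open even for $\mathcal H=\mathbb R^3$, and even for $A$ of class $C^1$ [H3, Section 1]. To my knowledge it has remained open. His example $u'+c(t)Ju=0$ in [H1], with $J$ a quarter turn of the plane, shows that the conclusion can fail when the operator itself depends on time. In (1), time enters only through an additive term.

### New results

Almost periodicity is meant in the sense of Bohr. A continuous function $p$ is *almost automorphic* if every real sequence has a subsequence $(t_k)$ such that
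$$\lim_{k'}\lim_k p(t+t_k-t_{k'})=p(t)\quad\text{for every }t.$$
Almost periodic functions are almost automorphic. The word *asymptotically* allows an error tending to zero as $t\to+\infty$.

We say that $v$ *has no frequencies* if
$$\lim_{t\to+\infty}\frac1t\int_0^t e^{-i\lambda s}v(s)\,ds=0\qquad\text{for every }\lambda\in\mathbb R.$$
A function of constant nonzero norm with no frequencies is not asymptotically almost periodic, by uniqueness of Fourier–Bohr series. Put $\Pi=\mathbb R^2\times\{0\}$.

**Theorem A.** *There are a $C^\infty$ monotone map $A:\mathbb R^3\to\mathbb R^3$, equal to a positive multiple of the identity outside a compact set, and a $C^\infty$ function $f$, almost periodic together with all its derivatives, with the following properties.*

1. *There are an almost periodic solution $a$ of (1) and a continuous map $R:\mathbb R\to SO(3)$ such that every solution satisfies*
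$$u(t)=a(t)+R(t)y+o(1)\qquad(t\to+\infty)$$
*for a unique $y\in\Pi$. For small $y\in\Pi$, the function $a+Ry$ is itself a solution on $\mathbb R$.*
2. *The initial values for which $y\ne0$ form an open set of full Lebesgue measure.*
3. *If $y\neq0$, then $Ry$ has no frequencies and $u$ is not asymptotically almost automorphic.*

*The example can be chosen so that the frequencies of $f$ lie in any prescribed noncyclic subgroup of $\mathbb R$ whose elements are pairwise commensurable.*

**Theorem B.** *Let $f:\mathbb R\to\mathbb R^n$ be any nonperiodic trigonometric polynomial, with $p$ distinct positive frequencies. Regard $\mathbb R^n$ as a subspace of $\mathbb R^N$, where $N=n+2p+52$. There is a maximal monotone operator on $\mathbb R^N$ for which (1) has a bounded $C^1$ solution on $\mathbb R$ that is not asymptotically almost periodic.*

Theorem B needs no Liouville condition. It applies, for example, to $f(t)=(\cos t+\cos\sqrt2\,t)e_1$. Together with Haraux's positive results, the two theorems give three exact criteria.

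**Corollary C.**

1. *For a given $\mathcal H$, the answer to the Problem is positive for all $A$ and $f$ if and only if $\dim\mathcal H\le2$.*
2. *For a given subgroup $\mathcal M\subset\mathbb R$, it is positive for all $\mathcal H$, all $A$ and all $f$ with frequencies in $\mathcal M$ if and only if $\mathcal M$ is cyclic.*
3. *For a given trigonometric polynomial $f$ with values in an infinite-dimensional $\mathcal H$, it is positive for all $A$ if and only if $f$ is periodic.*

*Proof.* The positive assertions are [H1] and [H2]. A counterexample extends to any larger Hilbert space on replacing $A$ by $A\oplus0$. Thus Theorems A and B give (1) and (3). For (2), use Theorem B if $\mathcal M$ has two incommensurable elements, and Theorem A otherwise. ∎

The field in Theorem A satisfies $A(0)=0$. Rescaling time gives the same behavior for $u'=-\epsilon A(u)+\epsilon f(\epsilon t)$, for every $\epsilon>0$. These are equations of the type studied in [MNS], with monodromy equal to the identity. So at resonance the Bohr–Neugebauer theorem fails for arbitrarily small smooth dissipative nonlinearities.

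### The idea of Theorem A

The forcing carries a small flat disc of solutions rigidly around a closed curve. Along the curve lie infinitely many thin slabs, accumulating at one point, in which $A$ is an infinitesimal rigid motion.

The forcing can hold the disc in the $k$th slab for one full revolution. This takes time $2\pi-\theta_k$, compared with $2\pi$ at the accumulation point. Spending the saved time at that point turns the disc through an extra angle $\theta_k$. The forcings needed for these laps converge as $k\to\infty$. We can therefore arrange the laps almost periodically while the extra angles accumulate irregularly.

Sections 2–4 prove Theorem A. Section 5 is independent of them and proves Theorem B.

## 2. The vector field

For a $C^1$ field $F$, write $E_F(x)[\xi]=\langle DF(x)\xi,\xi\rangle$. A $C^1$ field on $\mathbb R^3$ is monotone if and only if $E_F\ge0$. It is then maximal monotone, because it is continuous and everywhere defined.

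### 2.1. Fixed data

Fix a smooth embedded closed curve $\gamma:\mathbb R/L\mathbb Z\to\mathbb R^3$, parametrized by arclength and not contained in a plane, such that
$$\gamma(s)=se_3\qquad(|s|\le2).$$
Let $d(x)$ be the distance from $x$ to the curve. Fix $0<r<1/100$ such that $r|\gamma''|\le1/100$ and $\mathcal T=\{d<5r\}$ is a tubular neighborhood. Let $\Gamma$ be the nearest point projection from $\mathcal T$ to the curve.

Fix a smooth increasing bijection $h:[0,1]\to[0,L]$ with $h'>0$ on $(0,1)$ and with all derivatives zero at both endpoints. The function $\sigma=h'\circ h^{-1}$ is smooth on $(0,L)$.

Let $\delta>0$ be small and put $K=1/\delta$. In this section, the constants in $O(\cdot)$ are independent of $\delta$ and of all choices that depend on $\delta$.

### 2.2. Slabs, normals and angular velocities

Choose $\tau_0\in(0,1)$ with $h(\tau_0)<\delta$. For $k\ge1$ put
$$\tau_k=10^{-k}\tau_0,\qquad I_k[p,q]=h([p\tau_k,q\tau_k]).$$
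The intervals $I_k[1,8]\subset(0,\delta)$ are disjoint and accumulate only at $0$. Choose a smooth function $m:\mathbb R/L\mathbb Z\to[0,1]$ that equals $1$ outside $(-\delta,\delta)$ and whose zero set is exactly
$$\{0\}\cup\bigcup_k I_k[3,6].$$
Fix a smooth function $\zeta:\mathbb R\to[0,1]$ supported in $(1,8)$ and equal to $1$ on $[2,7]$.

For small angles $\eta_k>0$, chosen below, put
$$\omega_k=\frac1{\cos\eta_k},\qquad \theta_k=2\pi(1-\cos\eta_k).$$
Define a unit vector $n(s)$ by $n=\gamma'$ outside $\bigcup_k I_k[1,8]$, and by
$$n(h(t))=(\sin\vartheta\cos\omega_kt,\ \sin\vartheta\sin\omega_kt,\ \cos\vartheta),\qquad \vartheta=\eta_k\zeta(t/\tau_k),$$
for $\tau_k\le t\le8\tau_k$. Set
$$w=n+\sigma\,n\times n'\quad(s\neq0),\qquad w(0)=e_3.$$
Since $\langle n,n'\rangle=0$, we have
$$w\times n=\sigma n',\qquad \langle w',n\rangle=0.\tag{2}$$
On $I_k[2,7]$ we have $\sigma n'=\omega_ke_3\times n$, so $\sigma n\times n'=\omega_k(e_3-n\cos\eta_k)$. Therefore
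$$w=\omega_ke_3\quad\text{on }I_k[2,7].\tag{3}$$

Choose the $\eta_k$ successively so small that:

* **(a)** the $C^k$ norms of $n-e_3$ and $w-e_3$ on $I_k[1,8]$ are at most $2^{-k}\delta$;
* **(b)** $|w'|\le m$ on $I_k[1,8]$;
* **(c)** both $I_k[3,4]$ and $I_k[5,6]$ have length greater than $2\tan\eta_k$;
* **(d)** $\theta_1\le1$, and $\theta_k\le\theta_{k-1}/8$ for $k\ge2$.

This is possible because, for fixed $k$, both $n$ and $w$ tend to $e_3$ in $C^\infty(I_k[1,8])$ as $\eta_k\to0$. For (b), note also that $w'=0$ on $I_k[2,7]$, while $m$ has a positive lower bound on the rest of $I_k[1,8]$.

By (a), $n$ and $w$ are smooth on the whole circle, including at $0$. Outside the intervals $I_k[1,8]$, $w$ agrees with the fixed smooth function $\gamma'+\sigma\gamma'\times\gamma''$, which is constant on $[-2,2]$. Hence
$$|w|=O(1),\qquad |w'|=O(m).\tag{4}$$

Next put $\mu=m(1+\langle c,n\rangle)$, where $c\in\mathbb R^3$, and define $b$ by
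$$b(0)=0,\qquad b'=K\mu n-w\times\gamma'.\tag{5}$$
The function $b$ is $L$-periodic exactly when
$$\Big(\int_0^L m\,n\otimes n\Big)c=-\int_0^Lmn+\delta\int_0^Lw\times\gamma'.$$
The matrix on the left is $\int_0^L\gamma'\otimes\gamma'+O(\delta)$. It is uniformly invertible for small $\delta$, because $\gamma$ is not planar. The right side is $O(\delta)$, because $\int_0^L\gamma'=0$. We take $c$ to be the solution. Then $c=O(\delta)$, and
$$\mu=m(1+O(\delta)),\qquad b=K\gamma+O(1).\tag{6}$$

### 2.3. The field in the tube

We foliate $\mathcal T$ by pieces of the planes through $\gamma(s)$ perpendicular to $n(s)$. Let
$$\mathcal C=\{x_1^2+x_2^2<25r^2,\ |x_3|<1\}\subset\mathcal T.$$
For $x\in\mathcal C$, the function $s\mapsto\langle x-se_3,n(s)\rangle$ on $[-1,1]$ has derivative $-1+O(\delta)$, and equals $x_3-s$ for $|s|\ge\delta$. It therefore has a unique zero $S(x)$, which depends smoothly on $x$. If $|x_3|\geq\delta$, then $S(x)=x_3$. Otherwise $|S(x)|<\delta$.

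For $x\in\mathcal T\setminus\mathcal C$, define $S(x)$ by $\gamma(S(x))=\Gamma(x)$. This gives a smooth map $S:\mathcal T\to\mathbb R/L\mathbb Z$. With $s=S(x)$ and $v=x-\gamma(s)$, we have $v\perp n(s)$. Differentiating this relation gives
$$\nabla S=\frac nD,\qquad D=\langle\gamma',n\rangle-\langle v,n'\rangle\in[0.9,1.1].$$

Define
$$B(x)=b(s)-w(s)\times(x-\gamma(s)),\qquad s=S(x).$$
By (5),
$$DB(x)\xi=-w\times\xi+\frac{\langle n,\xi\rangle}{D}\,(K\mu n-w'\times v).$$
Both $w'$ and $v$ are perpendicular to $n$, so $w'\times v$ is parallel to $n$. For small $\delta$, (4) and (6) therefore give
$$E_B(x)[\xi]=\nu(x)\langle n(s),\xi\rangle^2,\qquad \tfrac12Km(s)\le\nu(x)\le2Km(s).\tag{7}$$
Since $|\gamma(S(x))-\Gamma(x)|\le2\delta$, they also give
$$K^{-1}B-\Gamma=O(\delta).\tag{8}$$

### 2.4. Extension to the whole space

Fix smooth nondecreasing functions $\beta,\chi$ of $d$, with values in $[0,1]$ and independent of $\delta$. We require $\beta=0$ for $d\le2r$ and $\beta=1$ for $d\ge3r$. We require $\chi=0$ for $d\le3r$ and $\chi=1$ for $d\ge4r$. Put
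$$A(x)=(1-\chi^2)B(x)+K\chi^2\Gamma(x)+K\beta\,(x-\Gamma(x))\qquad(x\in\mathcal T),$$
and $A(x)=Kx$ outside $\mathcal T$. This is a smooth field. It equals $B$ for $d\le2r$ and $Kx$ for $d\ge4r$.

**Lemma 1.** *For sufficiently small $\delta$, the field $A$ is monotone.*

*Proof.* Let $x\in\mathcal T$. Split $\xi=\xi_\parallel+\xi_\perp$ into components tangent and normal to the curve at $\Gamma(x)$. We have $D\Gamma(x)\xi=\kappa\xi_\parallel$, where
$$\kappa=(1-\langle x-\Gamma(x),\gamma''\rangle)^{-1}\in[0.9,1.1],$$
and $\kappa=1$ in $\mathcal C$. Differentiation gives
$$\begin{aligned}
K^{-1}E_A[\xi]={}&\Big\{(1-\chi^2)K^{-1}E_B[\xi]+\big(\kappa\chi^2+\beta(1-\kappa)\big)|\xi_\parallel|^2\Big\}\\
&+\beta|\xi_\perp|^2+\beta'd\,\langle\nabla d,\xi\rangle^2
+2\chi\chi'\langle\nabla d,\xi\rangle\langle\Gamma-K^{-1}B,\xi\rangle.
\end{aligned}$$

The expression in braces is at least $\frac12\chi^2|\xi_\parallel|^2$. In $\mathcal C$ this follows from $\kappa=1$ and $E_B\ge0$. Outside $\mathcal C$ we have $m=1$ and $n=\gamma'$, so it follows from (7) and
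$$\tfrac12(1-\chi^2)+0.9\chi^2-0.1\ge\tfrac12\chi^2.$$

Since $\nabla d$ is normal to the curve, (8) now yields
$$K^{-1}E_A[\xi]\ge\tfrac12\chi^2|\xi_\parallel|^2+\beta|\xi_\perp|^2-C\delta\chi|\xi_\perp|\big(|\xi_\perp|+|\xi_\parallel|\big),$$
with $C$ independent of $\delta$. Wherever $\chi>0$ we have $\beta=1$. The right side is therefore nonnegative for small $\delta$. ∎

Fix such a $\delta$ from now on.

**Lemma 2.** *Let $|v|\le r$. The identity*
$$A(\gamma(s)+v)=b(s)-w(s)\times v\tag{9}$$
*holds in each of the following cases:*

* *(i) $v\perp n(s)$;*
* *(ii) $s\in I_k[4,5]$ and $|v_3|\le\sin\eta_k$.*

*Proof.* At $x=\gamma(s)+v$ we have $A=B$. In case (i), $S(x)=s$, so (9) is the definition of $B$.

In case (ii), for $s'\in I_k[3,6]$,
$$\big|\langle x-s'e_3,n(s')\rangle-(s-s')\cos\eta_k\big|\le2\sin\eta_k.$$
By (c), this inner product has opposite signs at the two ends of $I_k[3,6]$. Thus $S(x)\in I_k[3,6]$. On that interval $w=\omega_ke_3$, $w\times\gamma=0$ and $b'=0$, by (3) and (5). So replacing $S(x)$ by $s$ in the formula for $B(x)$ does not change its value. ∎

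## 3. A convergent sequence of laps

Put $T=2\pi+1$ and $\theta_\infty=0$. Let $Q(\phi)$ be the rotation through the angle $\phi$ about $e_3$. We define smooth functions $s_k:[0,T]\to[0,L]$ for $k\in\{1,2,\dots,\infty\}$.

Let $s_\infty=0$ on $[0,2\pi]$, and $s_\infty(t)=h(t-2\pi)$ afterwards.

Fix a smooth nondecreasing function $\psi:\mathbb R\to\mathbb R$ that is the identity outside $[4,5]$ and is constant near $9/2$. For finite $k$, obtain $s_k$ from the motion
$$t\mapsto h(\tau_k\psi(t/\tau_k)),\qquad 0\le t\le1,$$
by inserting two pauses. The first has length $\theta_k$ and occurs at $t=0$. The second has length $2\pi-\theta_k=2\pi/\omega_k$ and occurs at $t=9\tau_k/2$. Thus $s_k$ is smooth and
$$\begin{array}{ll}
s_k(t)=0&\text{on }[0,\theta_k],\\
s_k(t)=h(t-\theta_k)&\text{on }[\theta_k,\theta_k+4\tau_k],\\
s_k(t)\in I_k[4,5]&\text{on }J_k:=[\theta_k+4\tau_k,\,2\pi+5\tau_k],\\
s_k(t)=h(t-2\pi)&\text{on }[2\pi+5\tau_k,T].
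\end{array}$$

We have $s_k\to s_\infty$ in $C^\infty[0,T]$. Indeed, the two functions agree on the last interval. Before it, their derivatives of order $j\ge0$ are bounded by $C_j\tau_k^{-j}\|h\|_{C^j[0,5\tau_k]}$. This tends to zero because $h$ is flat at $0$.

Define
$$a_k=\gamma\circ s_k,\qquad f_k=a_k'+b\circ s_k,$$
and define $R_k:[0,T]\to SO(3)$ by
$$R_k(0)=I,\qquad R_k'(t)y=w(s_k(t))\times R_k(t)y.$$
Then $(a_k,f_k,R_k)\to(a_\infty,f_\infty,R_\infty)$ in $C^\infty$. All the $a_k$ and $f_k$ vanish to infinite order at $0$ and $T$.

**Proposition 3.** *There is $\alpha\in\mathbb R$ such that the following hold for every $k\le\infty$.*

1. *$R_k(T)=Q(\alpha+\theta_k)$.*
2. *For $y\in\Pi$ with $|y|\le r$, the function $a_k+R_ky$ solves $u'+A(u)=f_k$.*
3. *$E_A(a_k(t))[\xi]=\nu(a_k(t))\langle R_k(t)e_3,\xi\rangle^2$. Moreover, $\nu(a_k(t))\ge K/2$ on the interval $J^*=2\pi+h^{-1}([1,L-1])$.*

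*Proof.* Let $Y(0)=I$ and $Y'(t)y=w(h(t))\times Y(t)y$ on $[0,1]$. By (2), $Y(t)e_3=n(h(t))$. In particular $Y(1)e_3=e_3$, so $Y(1)=Q(\alpha)$ for some $\alpha$.

For $k=\infty$, we have $R_\infty(t)=Q(t)$ until time $2\pi$, and $R_\infty(t)=Y(t-2\pi)$ afterwards.

For finite $k$, we have $R_k(t)=Q(t)$ until time $\theta_k$. Then $R_k(t)=Y(t-\theta_k)Q(\theta_k)$ until $J_k$ begins. During $J_k$ the angular velocity is $\omega_ke_3$, and $J_k$ has length $\tau_k+2\pi/\omega_k$. The rotation accumulated during $J_k$ is therefore $Q(\omega_k\tau_k)$. By (3), this equals $Y(5\tau_k)Y(4\tau_k)^{-1}$. Hence
$$R_k(t)=Y(t-2\pi)Q(\theta_k)\qquad\text{after }J_k.$$
This proves (1).

These formulas show that $R_k(t)e_3=n(s_k(t))$ outside $J_k$, where $J_\infty=\emptyset$. During $J_k$, the vector $R_k(t)e_3$ makes the angle $\eta_k$ with $e_3$. So the third component of $R_k(t)y$ has absolute value at most $|y|\sin\eta_k$ for $y\in\Pi$. Lemma 2 thus applies at every time, and gives
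$$A(a_k+R_ky)=b(s_k)-R_k'y.$$
This proves (2).

Assertion (3) follows from (7). During $J_k$ both sides of the identity vanish, because $m(s_k)=0$. During $J^*$ we have $m(s_k)=1$. ∎

## 4. Proof of Theorem A

### 4.1. The order of the laps

Let $\mathcal P$ be an infinite set of positive integers totally ordered by divisibility, such as the powers of $2$. Put $P_0=1$. For $k\ge1$, choose successively:

* $N_k\in\mathcal P$ with $N_k>P_{k-1}$;
* a multiple $q_k$ of $N_k$ with $1\le\theta_kq_k/N_k<2$;
* $P_k\in\mathcal P$ with $P_k\ge4q_k$.

Let $G=\varprojlim\mathbb Z/P_k\mathbb Z$, with Haar probability measure. It contains $\mathbb Z$ as a dense subgroup. Translation by $1$ is uniquely ergodic, and $q_k\to0$ in $G$.

Call $g\in G$ *$k$-low* if its residue modulo $P_k$ lies in $[0,P_k/2)$. Define
$$U_k=\{g\in G:\ g\equiv P_{k-1}\pmod{N_k},\ g\text{ is }k\text{-low}\}.$$
These sets are open and closed. They are disjoint, because $U_k$ misses $N_kG$ while $U_i\subset N_kG$ for $i>k$. Put $j(g)=k$ on $U_k$, and $j(g)=\infty$ outside their union. Then $j$ is continuous with values in the one-point compactification of $\mathbb N$.

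Define continuous real functions on $G$ by
$$\phi_l(g)=\sum_{i=0}^{l-1}\big(\alpha+\theta_{j(g+i)}\big),\qquad \phi_{-l}(g)=-\phi_l(g-l)\qquad(l\ge0).$$
They satisfy $\phi_{l+l'}(g)=\phi_l(g)+\phi_{l'}(g+l)$ for all integers $l,l'$.

Let $G_k^+$ be the set of $g$ for which all of $g,\dots,g+q_k-1$ are $k$-low. Let $G_k^-$ be the set for which none is. Both sets have measure at least $1/4$. Also $0\in G_k^+$ and $-q_k\in G_k^-$. We claim that
$$\tfrac34\le\phi_{q_k}(g^+)-\phi_{q_k}(g^-)\le\tfrac94\qquad(g^\pm\in G_k^\pm).\tag{10}$$

For $i<k$, the set $U_i$ contributes equally to the two sums, since $P_i\mid q_k$. The set $U_k$ contributes $\theta_kq_k/N_k\in[1,2)$ to the first sum and nothing to the second. The sets $U_i$ with $i>k$ lie in $N_kG$. By (d), their total contribution to either sum lies between $0$ and $\theta_{k+1}q_k/N_k\le1/4$. This proves (10).

The next lemma uses the classical eigenfunction argument for skew products; compare Furstenberg [F].

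**Lemma 4.** *For every continuous $F:G\to\mathbb C$ and every real $\lambda$,*
$$\frac1N\sum_{l=0}^{N-1}e^{-i\lambda l}e^{\pm i\phi_l(0)}F(l)\longrightarrow0.$$

*Proof.* By conjugation, it suffices to treat the plus sign. Consider the unitary operator
$$(VF)(g)=e^{i(\phi_1(g)-\lambda)}F(g+1)$$
on $L^2(G)$. Suppose that it fixes a nonzero function $F_0$. Ergodicity makes $|F_0|$ constant. Since $q_k\to0$ in $G$,
$$e^{i(\phi_{q_k}-\lambda q_k)}=F_0/F_0(\cdot+q_k)\longrightarrow1$$
in measure. This contradicts (10).

Put $M_p=p^{-1}\sum_{l<p}V^l$. The mean ergodic theorem now gives $\|M_pF\|_2\to0$. For fixed $p$, we have $\|M_NF-M_NM_pF\|_\infty=O(p/N)$. Unique ergodicity therefore gives
$$\limsup_N|M_NF(0)|\le\lim_N\frac1N\sum_{l<N}|M_pF(l)|=\|M_pF\|_1.$$
Let $p\to\infty$. ∎

### 4.2. The forcing

For $l\in\mathbb Z$ and $0\le t\le T$, set
$$f(lT+t)=f_{j(l)}(t),\qquad a(lT+t)=a_{j(l)}(t),\qquad R(lT+t)=R_{j(l)}(t)Q(\phi_l(0)).$$
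The functions $f$ and $a$ are smooth. By Proposition 3, $R$ is continuous, and $a+Ry$ solves (1) on $\mathbb R$ whenever $y\in\Pi$ and $|y|\le r$.

If we replace $j(l)$ by $\infty$ whenever $j(l)>k$, then $f$ and $a$ become $P_kT$-periodic. These periodic functions converge uniformly to $f$ and $a$, together with all derivatives. So $f$, $a$ and their derivatives are almost periodic, with frequencies in
$$\frac{2\pi}{T}\bigcup_{P\in\mathcal P}P^{-1}\mathbb Z.$$

Let $\mathcal M$ be a noncyclic group of pairwise commensurable reals, and fix $0<\lambda_0\in\mathcal M$. The positive integers $P$ with $\lambda_0/P\in\mathcal M$ form an unbounded set closed under least common multiples. Choose $\mathcal P$ inside this set. Rescaling time by $\epsilon=\lambda_0T/(2\pi)$, as in the introduction, puts all the frequencies in $\mathcal M$. It remains to prove assertions (1)–(3) of the theorem, which are unaffected by this rescaling.

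### 4.3. Proof of assertion (1)

Let $u$ be any solution, and put
$$x=u-a,\qquad z=R^{-1}x,\qquad e(t)=\nu(a(t)).$$
By monotonicity, $|z(t)-y|$ is nonincreasing for every $y\in\Pi$ with $|y|\le r$. Taking $y=0,re_1,re_2$ shows that $|z|$, $z_1$ and $z_2$ converge. Hence $|z_3|$ converges, and by continuity so does $z_3$.

We have
$$-\frac12\frac d{dt}|x|^2=\int_0^1E_A(a+px)[x]\,dp.\tag{11}$$
The integrand is nonnegative and Lipschitz in $p$, uniformly for $t\ge0$. At $p=0$ it equals $e(t)z_3^2$, by Proposition 3(3).

If $\lim z_3\ne0$, the right side of (11) would have a positive lower bound for all large $t\in J^*+T\mathbb N$. This is impossible, since its integral over $[0,\infty)$ is finite. Thus $z(t)$ converges to some $y\in\Pi$, which proves (1).

### 4.4. Proof of assertion (2)

The map $u(0)\mapsto y$ is $1$-Lipschitz, so its zero set is closed. Let $Z$ be a compact subset of that zero set. We show that its Lebesgue measure $|Z|$ vanishes.

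By Dini's theorem, $x(t)\to0$ uniformly for $u(0)\in Z$. For these solutions, $|z(t)-y'|$ decreases to $|y'|$ whenever $y'\in\Pi$ and $|y'|\le r$. Thus $2\langle z,y'\rangle\le|z|^2$, and so
$$|(z_1,z_2)|\le\frac{|z|^2}{2r}.$$
Proposition 3(3) and (11) now give, uniformly on $Z$,
$$\frac d{dt}|x|^2=-2(e(t)+o(1))|x|^2,\qquad \operatorname{div}A(u(t))=e(t)+o(1).$$

Put $\Lambda(t)=\int_0^te$. The image of $Z$ at time $t$ lies in a ball of radius $\exp(-\Lambda(t)+o(t))$. By Liouville's formula, its volume is $|Z|\exp(-\Lambda(t)+o(t))$. Therefore
$$|Z|\le\exp(-2\Lambda(t)+o(t)).$$
Since $e\ge0$ everywhere and $e\ge K/2$ on $J^*+T\mathbb N$, the function $\Lambda$ grows at least linearly. Hence $|Z|=0$.

### 4.5. Proof of assertion (3)

Let $0\ne y\in\Pi$ and $\lambda\in\mathbb R$. There are continuous functions $F_\pm:G\to\mathbb C^3$ such that
$$\int_{lT}^{(l+1)T}e^{-i\lambda t}R(t)y\,dt
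=e^{-i\lambda lT}\big(e^{i\phi_l(0)}F_+(l)+e^{-i\phi_l(0)}F_-(l)\big).$$
Lemma 4 shows that $Ry$ has no frequencies.

Suppose now that $u=p+o(1)$, with $p$ almost automorphic. Since $a(lT)=0$,
$$p(lT)=Q(\phi_l(0))y+o(1)\qquad(l\to+\infty).\tag{12}$$
Pass to a subsequence of $(q_kT)$ along which the defining property of $p$ holds and $Q(\phi_{\pm q_k}(0))\to Q_\pm$. For each fixed integer $l$,
$$\phi_{l\pm q_k}(0)-\phi_{\pm q_k}(0)=\phi_l(\pm q_k)\longrightarrow\phi_l(0).$$
Consequently
$$p(lT)=\lim_{k'}\lim_kp\big((l+q_k-q_{k'})T\big)=Q_+Q_-Q(\phi_l(0))y.$$
Comparison with (12) forces $Q_+Q_-=I$. But (10) gives
$$\phi_{q_k}(0)+\phi_{-q_k}(0)=\phi_{q_k}(0)-\phi_{q_k}(-q_k)\in[\tfrac34,\tfrac94].$$
So $Q_+Q_-$ is a nontrivial rotation. This contradiction completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Fix $\omega\in\mathbb R^2$ with rationally independent coordinates. Write $\operatorname{dist}$ for the flat distance on $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$. The main step is the following.

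**Proposition 5.** *For every $\varepsilon>0$ there is a $C^1$ function $v:\mathbb R\to\mathbb R^{52}$, with $|v|=1$ and with no frequencies, such that*
$$|\langle v'(t)-v'(s),v(t)-v(s)\rangle|\le\varepsilon\operatorname{dist}(t\omega,s\omega)^2\qquad(t,s\in\mathbb R).\tag{13}$$

The proof combines two known ideas. We use an infinite product of slow noncommuting rotations, in the spirit of the Anosov–Katok method [AK] and Eliasson's ergodic skew systems [E]. We cancel the first-order error caused by each rotation with a small normal twist, modeled on Nash's construction [N].

### 5.1. The twisting step

Identify $\mathbb R^{52}$ with $\mathbb H^{13}$, where $\mathbb H$ denotes the quaternions, and put $(p,q)=\sum_i\bar p_iq_i$. The real part of this pairing is the Euclidean inner product. For $a,b\in\mathbb H$ we have $(pa,qb)=\bar a(p,q)b$.

Call a smooth map $W:\mathbb T^2\to\mathbb H^{13}$ *admissible* if, at every point,

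* $|W|=1$ and $(W,\partial_1W)=(W,\partial_2W)=0$;
* the following real-linear map from $\mathbb R^{13}$ to $\mathbb H^3$ is onto:
$$x\longmapsto\big((x,W),(x,\partial_1W),(x,\partial_2W)\big).\tag{14}$$

For maps $X,Y:\mathbb T^2\to\mathbb H^{13}$, put $G_{XY}(\theta,\tilde\theta)=(X(\theta),Y(\tilde\theta))$. Define
$$\partial_\omega=\omega\cdot\nabla,\qquad \mathcal D=\omega\cdot(\nabla_\theta+\nabla_{\tilde\theta}),\qquad
[W]=\sup_{\theta\ne\tilde\theta}\frac{|\mathcal DG_{WW}(\theta,\tilde\theta)|}{\operatorname{dist}(\theta,\tilde\theta)^2}.$$
If $W$ is admissible, then $v(t)=W(t\omega)$ satisfies (13) with constant $[W]$. Indeed, the inner product in (13) equals $-\operatorname{Re}\mathcal DG_{WW}(t\omega,s\omega)$.

There is an admissible $W_0$ with $[W_0]=0$. For $i=1,2,3$, let $b_i\in\mathbb H^{13}$ have entries $\frac12(1,\mathbf i,\mathbf j,\mathbf k)$ in positions $4i-3,\dots,4i$, and zeros elsewhere. Put
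$$W_0(\theta)=3^{-1/2}\big(b_1e^{\mathbf i\theta_1}+b_2e^{\mathbf i\theta_2}+b_3e^{-\mathbf i(\theta_1+\theta_2)}\big).$$
The first admissibility condition holds because the $b_i$ are orthonormal and the three exponents sum to zero. The kernel of (14) is given by $(x,b_i)=0$ for $i=1,2,3$, so it is the line $\mathbb Re_{13}$. Finally, $G_{W_0W_0}$ depends only on $\tilde\theta-\theta$, so $[W_0]=0$.

**Lemma 6.** *Let $W$ be admissible, let $\mathbf e$ be a unit imaginary quaternion, and let $\eta>0$. There are $\ell\in\mathbb Z^2$, with $\rho=\ell\cdot\omega$ positive and as small as desired, and an admissible $W^+$ such that, with $E(\theta)=e^{\mathbf e\,\ell\cdot\theta}$,*
$$\|W^+-WE\|_\infty\le\eta,\qquad
\|\partial_\omega W^+-(\partial_\omega W)E\|_\infty\le\eta,\qquad
[W^+]\le[W]+\eta.$$

*Proof.* The kernel of (14) is spanned by a smooth real unit vector $\xi:\mathbb T^2\to\mathbb R^{13}$: normalize the vector of signed $12\times12$ minors. We have
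$$(\xi,W)=(\xi,\partial_jW)=(\partial_j\xi,W)=(\xi,\partial_j\xi)=0.\tag{15}$$
The third equality follows by differentiating the first. The last holds because $\xi$ is real and has unit length.

For a large integer $M$, put $\delta=(M+1)^{-1/2}$ and $c=\sqrt{1-\delta^2}$, so that $c^2=M\delta^2$. Define
$$W^+=c\,WE+\delta\,\xi E^{-M}.$$
Below, $C$ denotes constants depending only on $W$ and $\omega$. In particular, they are independent of $M$ and $\ell$.

*Admissibility.* By (15), $|W^+|=1$ and
$$(W^+,\partial_jW^+)=(c^2-M\delta^2)\ell_j\mathbf e=0.$$
Suppose that a real vector $x\perp\xi(\theta)$ lies in the kernel of (14) for $W^+$ at $\theta$. From $(x,W^+)=0$ we get $(x,W)=0$. The other two equations then become
$$c\,(x,\partial_jW)E+\delta\,(x,\partial_j\xi)E^{-M}=0.$$
Thus the image of $x$ under (14) for $W$ has norm at most $C\delta|x|$. That map is bounded below on $\xi(\theta)^\perp$, uniformly in $\theta$. Hence $x=0$ if $M$ is large, whatever $\ell$ is. So (14) for $W^+$ is injective on a $12$-dimensional subspace, and is therefore onto.

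*Estimates.* Directly from the definition,
$$\|W^+-WE\|_\infty\le2\delta,\qquad
\|\partial_\omega W^+-(\partial_\omega W)E\|_\infty\le C(\delta+M|\rho|).$$

Let $H$ be any of $G_{WW}-1$, $G_{W\xi}$, $G_{\xi W}$ and $G_{\xi\xi}-1$. By admissibility and (15), $H$ and its first derivatives vanish on the diagonal. The same holds for $\mathcal DH$, because $\mathcal D$ is a constant vector field tangent to the diagonal. Therefore
$$|H|+|\mathcal DH|\le C\operatorname{dist}(\theta,\tilde\theta)^2.$$

Writing $E=E(\theta)$ and $\tilde E=E(\tilde\theta)$, we have
$$\begin{aligned}
G_{W^+W^+}={}&c^2E^{-1}\tilde E+\delta^2E^M\tilde E^{-M}\\
&+c^2E^{-1}(G_{WW}-1)\tilde E+\delta^2E^M(G_{\xi\xi}-1)\tilde E^{-M}\\
&+c\delta\,E^{-1}G_{W\xi}\tilde E^{-M}+c\delta\,E^MG_{\xi W}\tilde E.
\end{aligned}$$
The first line depends only on $\tilde\theta-\theta$, so $\mathcal D$ annihilates it. For $|a|,|b|\le M$,
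$$|\mathcal D(E^aH\tilde E^b)|\le|\mathcal DH|+2M|\rho||H|.$$
It follows that
$$[W^+]\le[W]+C(\delta+M|\rho|).$$

Choose $M$ large first. Then choose $\ell$ so that $\rho>0$ is sufficiently small. This is possible because $\mathbb Z^2\cdot\omega$ is dense in $\mathbb R$. ∎

### 5.2. Proof of Proposition 5

Starting from $W_0$, apply Lemma 6 repeatedly. At step $k\ge1$, use $\eta=2^{-k}\varepsilon$, and take $\mathbf e_k=\mathbf i$ for odd $k$ and $\mathbf e_k=\mathbf j$ for even $k$. We obtain admissible maps $W_k$ and positive numbers $\rho_k$ with
$$[W_k]\le\varepsilon,\qquad \rho_{k+1}\le4^{-k}\rho_k.$$
Put
$$v_k(t)=W_k(t\omega),\qquad g_k(t)=e^{\mathbf e_1\rho_1t}\cdots e^{\mathbf e_k\rho_kt}.$$

By the first two estimates of Lemma 6, both $v_kg_k^{-1}$ and $v_k'g_k^{-1}$ converge uniformly on $\mathbb R$. The limit $P$ of the first sequence is almost periodic. Since $\sum\rho_k<\infty$, the $g_k$ converge locally uniformly to a function $g$ with $|g|=1$. Hence $v_k\to v:=Pg$ in $C^1_{\rm loc}$. In particular, $|v|=1$ and (13) holds.

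It remains to show that $v$ has no frequencies. Since $P$ is a uniform limit of trigonometric polynomials, it suffices to show this for $g$. We use an argument of Rudin–Shapiro type.

Represent the unit quaternions as $SU(2)$ matrices, with the operator norm. Then
$$e^{\mathbf e_ks}=e^{is}\Pi_k^++e^{-is}\Pi_k^-,$$
where the $\Pi_k^\pm$ are orthogonal projections of rank one. A unit eigenvector of $\mathbf i$ and a unit eigenvector of $\mathbf j$ have inner product of modulus $2^{-1/2}$. Thus $g_k$ is a sum of $2^k$ exponentials, each with a coefficient of norm $2^{-(k-1)/2}$. Their frequencies $\pm\rho_1\pm\dots\pm\rho_k$ are separated by at least $\rho_k$.

Fix $\lambda\in\mathbb R$ and an interval $J$ of length $2^k/\rho_k$. All but at most one of these frequencies $\lambda'$ satisfy $|\lambda'-\lambda|\ge\rho_k/2$. For those that do, the mean of $e^{i(\lambda'-\lambda)t}$ over $J$ has modulus at most $4\cdot2^{-k}$.

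The remaining factor $g_k^{-1}g$ has Lipschitz constant at most $\sum_{i>k}\rho_i\le2\rho_{k+1}$. It therefore varies by at most $2^{1-k}$ on $J$. Consequently
$$\Big\|\frac1{|J|}\int_Je^{-i\lambda t}g(t)\,dt\Big\|\le5\cdot2^{-(k-1)/2}+2^{1-k}.$$
Divide a long interval into intervals of this length, and then let $k\to\infty$. This shows that $g$ has no frequencies. ∎

### 5.3. Construction of the operator

Write
$$f(t)=f_0+\operatorname{Re}\sum_{j=1}^pf_je^{i\lambda_jt},$$
with distinct $\lambda_j>0$ and nonzero $f_j\in\mathbb C^n$ for $j\ge1$. Since $f$ is not periodic, we may assume that $\lambda_1/\lambda_2$ is irrational. Take $\omega=(\lambda_1,\lambda_2)$.

For $z\in\mathbb C^p$, put $Cz=\operatorname{Re}\sum_jf_jz_j$. The quadratic form
$$|Cz|^2-\tfrac12\sum_j|f_j|^2|z_j|^2$$
is a linear combination of the monomials $z_jz_l$, $\bar z_j\bar z_l$, and $z_j\bar z_l$ with $j\ne l$. Along the linear flow $\dot z_j=i\lambda_jz_j$, each of these is a nonzero multiple of its own derivative. So there is a real quadratic form $\Phi$ such that, along every orbit,
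$$\frac12\frac d{dt}\Phi(z)=|Cz|^2-\frac12\sum_j|f_j|^2|z_j|^2.\tag{16}$$
Adding a large multiple of the conserved quantity $|z|^2$, we may assume that
$$\Phi(z)=|Cz|^2+|C_1z|^2$$
for some real-linear map $C_1:\mathbb C^p\to\mathbb R^{2p}$.

Let $z(t)=(e^{i\lambda_jt})_{j=1}^p$ and $a(t)=(Cz(t),C_1z(t))\in\mathbb R^{n+2p}$. Write $\Delta$ for the difference of values at two times $t$ and $s$. The difference of two orbits of the linear flow is an orbit, so (16) gives
$$\langle\Delta f-\Delta a',\Delta a\rangle=\frac12\sum_j|f_j|^2|\Delta z_j|^2\ge\varepsilon\operatorname{dist}(t\omega,s\omega)^2$$
for some $\varepsilon>0$ independent of $t$ and $s$.

Take $v$ from Proposition 5 with this $\varepsilon$, and put $u=(a,v):\mathbb R\to\mathbb R^N$. By (13),
$$\langle\Delta f-\Delta u',\Delta u\rangle\ge0\qquad\text{for all }t,s.$$
Thus $\{(u(t),f(t)-u'(t)):t\in\mathbb R\}$ is a monotone set. By Zorn's lemma it is contained in the graph of a maximal monotone operator $A$. The function $u$ is a bounded $C^1$ solution of (1). Its component $v$ has unit norm and no frequencies, so $u$ is not asymptotically almost periodic. This proves Theorem B. ∎

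**Remark.** The dimension in Theorem B has not been optimized, and no smoothness is claimed for its operator. I do not know whether a counterexample can have both a smooth operator and a trigonometric polynomial as forcing.

## References

[AK] D. V. Anosov and A. B. Katok, *New examples in smooth ergodic theory. Ergodic diffeomorphisms*, Trans. Moscow Math. Soc. 23 (1970), 1–35.

[B] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[DS] C. M. Dafermos and M. Slemrod, *Asymptotic behavior of nonlinear contraction semigroups*, J. Functional Analysis 13 (1973), 97–106.

[E] L. H. Eliasson, *Ergodic skew-systems on $\mathbb T^d\times SO(3,\mathbb R)$*, Ergodic Theory Dynam. Systems 22 (2002), 1429–1449.

[F] H. Furstenberg, *Strict ergodicity and transformation of the torus*, Amer. J. Math. 83 (1961), 573–601.

[H1] A. Haraux, *Asymptotic behavior of trajectories for some nonautonomous, almost periodic processes*, J. Differential Equations 49 (1983), 473–483.

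[H2] A. Haraux, *Asymptotic behavior for two-dimensional, quasi-autonomous, almost periodic evolution equations*, J. Differential Equations 66 (1987), 62–70.

[H3] A. Haraux, *Some simple problems for the next generations*, arXiv:1512.06540.

[HM] Z. Hu and A. B. Mingarelli, *Almost periodicity of solutions for almost periodic evolution equations*, Differential Integral Equations 18 (2005), 469–480.

[I] H. Ishii, *On the existence of almost periodic complete trajectories for contractive almost periodic processes*, J. Differential Equations 43 (1982), 66–72.

[KK] I. Karafyllis and M. Krstic, *On the existence of almost periodic solutions with applications to global entrainment*, arXiv:2607.10838.

[MNS] Nguyen Van Minh, G. N'Guérékata and S. Siegmund, *Circular spectrum and bounded solutions of periodic evolution equations*, arXiv:0711.2000.

[N] J. Nash, *$C^1$ isometric imbeddings*, Ann. of Math. 60 (1954), 383–396.
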